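# How Much to Feed Back Against an Adversary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider zero-error communication over a $q$-ary channel in which an adversary corrupts a fraction $\tau$ of the symbols. The decoder chooses what to feed back, subject to a rate constraint $\Gamma$. For binary codes, logarithmically many feedback bits are known to give the same error threshold as full feedback. We show that this fails for every larger alphabet, and that in the binary case it does not extend to the capacity.

For $q\ge3$, a positive rate is achievable with sublinear feedback if and only if $\tau<(q-1)/(2q-1)$. From this point on, the feedback must be at least as long as the message. We show that the capacity equals $\Gamma$ on an interval of $\tau$ when $\Gamma$ is small. For every $\Gamma$ and every $\tau$ between the threshold and $1/2$, we determine the capacity within a factor depending only on $q$. For $q=2$ and $0.16<\tau<1/3$, the Berlekamp–Zigangirov capacity requires a linear number of feedback bits. It can nevertheless be approached, at every $\tau$, with a number of feedback rounds that does not depend on the block length.

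## I. Introduction

Shannon showed in [1] that feedback can increase the zero-error capacity of a channel. Berlekamp [2] studied feedback codes that correct any pattern of $\tau n$ errors in $n$ symbols. He found that feedback raises the largest correctable fraction for binary codes from $1/4$ to $1/3$, and Zigangirov [3] completed the binary capacity curve. For $q\ge3$ the largest fraction is $1/2$, and Ahlswede, Deppe and Lebedev [4] showed that the capacity is $(1-2\tau)\log_q(q-1)$ for $1/q\le\tau\le1/2$. All of these schemes feed back every output as soon as it is received.

How much of this feedback is needed? Pelc [5] asked how many batches of questions make search with lies essentially as efficient as fully adaptive search. Haeupler, Kamath and Velingker [6] limited the feedback to a fraction of the block length. They asked whether deterministic binary codes can then still correct a fraction close to $1/3$. Gupta, Guruswami and Zhang [7] showed that $O(\log n)$ bits in a constant number of rounds suffice, at the price of a constant factor in the rate. Ruzomberka *et al.* [8] report a formula for the capacity with a bounded number of feedback bits, which agrees with the full-feedback capacity for small $\tau$ (see Note 1). List decoding with little feedback is treated in [9]. We know of no earlier result that determines the threshold for sublinear feedback when $q\ge3$, or that shows linear feedback to be necessary.

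Asnani, Permuter and Weissman [10] studied costly feedback for stochastic finite state channels. Their decoder takes an action, which may depend on the current output and which determines what is fed back. The encoder's code tree branches only on the resulting feedback, and capacity becomes a function of the cost of the actions.

In this paper we study the analogous tradeoff between cost and capacity for adversarial errors. Our decoder has a cheap action, which reports the outcome of a vote, and an expensive action, which spells out a suspected message. It looks at the outputs just received before deciding whether to pay for the expensive one. In the converse, a code tree with few branches must serve many messages along one branch, where it is an ordinary code. The expensive action is therefore unavoidable.

Several tools are borrowed. Our verification procedure adapts the rubber method [4] and backtracking search [11], with answers cancelled as in [12]. Short descriptions of a list are taken from [7]. The exponential weights in Section VII go back to [13] and [3], and the two-message attack and the volume argument to [2].

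Section II formulates the problem and Section III states the results. Section IV gives the coding schemes and Section V the converse, which are combined in Section VI. Section VII treats the binary alphabet, Section VIII gives numerical values, and Section IX concludes.

## II. Channel Model and Problem Formulation

Let $\mathcal Q=\{0,\dots,q-1\}$ and $\theta=1-1/q$. We write $y^i=(y_1,\dots,y_i)$, and $H$ is the binary entropy function. Let $A_q(n,d)$ be the largest size of an ordinary code of length $n$ and distance $d$, and let
$$R_q(\delta)=\limsup_{n\to\infty} \tfrac1n\log_qA_q(n,\lceil\delta n\rceil).$$
This function is continuous [14] and vanishes for $\delta\ge\theta$ [15].

A code of length $n$ with $M$ messages is deterministic and has the following parts.

- *Decoder feedback logic:* After use $i$ the decoder sends a string $Z_i=g_i(Y^i)$ over $\mathcal Q$, without noise. Given $Z^{i-1}$, the possible values of $Z_i$ form a prefix-free set, so silence carries no information. A *round* is a time at which $Z_i$ can be nonempty.
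- *Encoder:* The input is $X_i=f_i(m,Z^{i-1})$, where $m$ is the message.
- *Channel:* An adversary who knows the code and the message chooses $Y_i\in\mathcal Q$, with $Y_i\ne X_i$ at most $t$ times.

The *cost* $\Lambda$ is the largest possible total length of the feedback. By Kraft's inequality there are at most $q^\Lambda$ transcripts $Z^n$. Our converses use only this count.

Given $y^i$, let $e_m$ be the number of errors that have occurred if the message is $m$. The code *corrects $t$ errors* if, for every $y^n$, at most one message has $e_m\le t$. The *level* of $m$ after $i$ uses is
$$\ell_m=i-\kappa e_m,\qquad \kappa=\begin{cases}2,&q\ge3,\\ 3,&q=2.\end{cases}$$
For $q\ge3$, a message has $e_m\le t$ at time $n$ exactly when $\ell_m\ge n-2t$.

**Definition 1.** A rate $R$ is achievable if, for all large $n$, some code with $M\ge q^{nR}$ and $\Lambda\le n\Gamma$ corrects $t=\lfloor\tau n\rfloor$ errors. The supremum of the achievable rates is $C(\tau,\Gamma)$. The capacity with unrestricted feedback is $C(\tau)$.

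For $q=2$ and $\tau_c=(3-\sqrt5)/4$, it is known [2], [3] that
$$C(\tau)=\begin{cases}1-H(\tau),&0\le\tau\le\tau_c,\\ (1-3\tau)\log_2\frac{1+\sqrt5}2,&\tau_c\le\tau\le1/3.\end{cases}\tag{1}$$
The second piece is tangent to the first, so this function is convex.

## III. Main Results

For $q\ge3$ define
$$\tau_1=\frac{q-1}{2q-1},\qquad W_1=\frac{(q-1)(q^2-q+4)}{3q},\qquad \tau^\dagger=\frac{W_1}{2W_1+1}.$$
Since $W_1>q-1$, we have $\tau_1<\tau^\dagger<1/2$.

**Theorem 1 (Threshold).** Let $q\ge3$. If $\tau<\tau_1$, a positive rate is achievable with $O(\log n)$ feedback symbols. If $\tau_1\le\tau<1/2$, then $C(\tau,\Gamma)\le\Gamma$.

**Theorem 2 (Capacity).** Let $q\ge3$ and $\omega=1-2\tau$.

1. If $\tau_1\le\tau<\tau^\dagger$, there is $\Gamma_0>0$ such that
$$C(\tau,\Gamma)=\Gamma\qquad\text{for }0<\Gamma\le\Gamma_0.$$
2. There is $c_q>0$ such that, for all $\tau_1\le\tau<1/2$ and all $\Gamma>0$,
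$$c_q\min\Big\{\omega,\frac{\Gamma}{\log_{q+1}(1/\omega)}\Big\}\le C(\tau,\Gamma)\le\min\Big\{\omega,\frac{3\Gamma}{\log_{q+1}(1/\omega)}\Big\}.$$

**Theorem 3 (Binary codes, feedback rate).** Let $q=2$. For every $\tau\in(0.16,1/3)$ there is $\Gamma^*(\tau)>0$ such that
$$C(\tau,\Gamma)\le C(\tau)-\Gamma^*(\tau)+\Gamma\qquad\text{for all }\Gamma.$$
Moreover, $C(\tau,\Gamma)\le\Gamma+O(x^2\log(1/x))$ as $x=1-3\tau\downarrow0$.

**Theorem 4 (Binary codes, feedback rounds).** Let $q=2$ and $0<\tau<1/3$. For every small $\epsilon>0$, the rate $C(\tau)-\epsilon$ is achievable with unrestricted feedback sent in $O_\tau(\epsilon^{-3})$ rounds at predetermined times.

Theorem 4 answers the question of [5], for a linear number of lies, with a factor $1+O_\tau(\epsilon)$ in the number of questions. The answer in [7] loses a constant factor.

## IV. Achievability

### A. Building Blocks

We describe strategies as sequences of *stages*. During a stage, the inputs depend only on the message and on earlier reports. The decoder decides when the stage ends and then sends a report.

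**Lemma 1.** Suppose that each stage lasts at least $\gamma n$ uses, and let $\xi>0$. The strategy can be run with at most $1/(\gamma\xi)$ rounds at predetermined times. This costs one extra feedback symbol per round and at most $\xi n$ skipped channel uses.

*Proof.* At each multiple of $\lceil\gamma\xi n\rceil$, the decoder says whether the current stage has ended and, if so, appends its report. The uses between the end of a stage and this time are skipped. At most $1/\gamma$ stages end, and each causes at most $\gamma\xi n$ skipped uses. ∎

Below, levels are computed on the retained uses. The true levels exceed them by at most $\xi n$.

The next procedure *verifies* a set $G$ of suspects. The adversary can make it end only by lowering the levels of all suspects.

**Lemma 2.** Let $G$ be a nonempty set of messages, $r=\lceil\log_2|G|\rceil$, and $P$ a positive integer. Suppose the encoder knows whether its message is in $G$ and, if so, which member it is. There is a procedure, made of stages of at least $P$ uses with one-symbol reports, with the following properties.

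1. If it ends, every level in $G$ has fallen by at least $P$, and no other level has risen by more than $(\kappa-1)P$.
2. At every moment, no level has risen by more than $(2r+3)P$, except possibly that of one member of $G$.

*Proof.* See Appendix A. ∎

Put $\pi=(q-1)(q-2)/q^2$.

**Lemma 3.** Let $q\ge3$ and $\eta>0$. There are $K\ge1$ and $R_0>0$ such that the following holds for all large $L$, all $M\le q^{R_0L}$, and each $\mathcal B\subseteq\mathcal Q$ of size $p\in\{q-1,q\}$. There are $M$ words in $\mathcal B^L$ such that:

1. Any two are at distance at least $(1-1/p-\eta)L$.
2. If $y\in\mathcal Q^L$ has $L'$ symbols in $\mathcal B$, then at most $K$ words agree with $y$ in more than $L'/p+\eta L$ positions.
3. If $p=q$, any three words have three different symbols in at least $(\pi-\eta)L$ positions.

*Proof.* See Appendix B. ∎

To *name* a message is to feed back its index, at a cost of $\lceil\log_qM\rceil$ symbols. In the rest of this section $q\ge3$, so $\kappa=2$.

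### B. Encoding Scheme with at Most One Name

**Theorem 5.** Let $W\in\{q-1,W_1\}$ and $\tau<W/(2W+1)$. There is $R_1>0$ such that, for all large $n$ and all $M\le q^{nR_1}$, some code corrects $\lfloor\tau n\rfloor$ errors. Its cost is $O(\log n)$ if $W=q-1$, and $\log_qM+O(\log n)$ if $W=W_1$.

*Proof.* Choose $\nu$ with $\tau<W\nu<1/2$ and $\nu<1-2\tau$. Put $\theta'=(q-2)/(q-1)$ and $a=\lceil q\nu n\rceil$. Let $d=0$ if $W=q-1$, and $d=\lfloor(q-1)\pi a/3\rfloor$ if $W=W_1$. In both cases
$$\theta a+\theta'd=W\nu n+O(1).\tag{2}$$
Since $\theta,\theta'\ge1/2$, it follows that $a+d<n$ for large $n$. Fix $\eta>0$ with $W\nu-2\eta>\tau$ and $\nu+3\eta<1-2\tau$. Take $R_1$ small enough for Lemma 3 to apply to the blocks below.

*First phase.* The encoder uses a $q$-ary codebook of length $a$ from Lemma 3.

*Second phase* (omitted if $d=0$). The decoder names a message $m_1$ with the fewest errors. For $d$ uses, $m_1$ sends $0$, and the other messages use a codebook over $\{1,\dots,q-1\}$.

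We claim that at time $a+d$ any two distinct messages satisfy
$$e_m+e_{m'}\ge\theta a+d-2\eta n.\tag{3}$$
If $d=0$, or if one of them is $m_1$, this follows from the distance between their words.

Otherwise, consider $m_1,m,m'$ in the first phase. In a given position the three messages incur at least $0$, $1$ or $2$ errors in total, according as they send $1$, $2$ or $3$ different symbols. Their total number of errors is therefore at least half the sum of their pairwise distances, plus half the number of positions with three different symbols. This is at least $(3\theta/2+\pi/2-2\eta)a$. Hence
$$\begin{aligned}e_m+e_{m'}&\overset{(a)}{\ge}(\theta+\pi/3-2\eta)a+(\theta'-\eta)d\\&\overset{(b)}{\ge}\theta a+d-2\eta n,\end{aligned}$$
where

- (a) holds because $m_1$ has the fewest first-phase errors, and by the distance of the second codebook;
- (b) holds because $\pi a/3\ge d/(q-1)=(1-\theta')d$.

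By Lemma 3(2) and (2), all but $2K+1$ messages now have at least $(W\nu-\eta)n-O(1)>t$ errors. Let $\mathcal L$ be the list of messages with $e_m\le t$. Only these matter from now on, and we may assume $|\mathcal L|\ge2$.

For each pair in $\mathcal L$, the decoder reports a digit position at which their indices differ. It also reports the digits of all members of $\mathcal L$ at these positions. This costs $O(\log n)$ symbols, and an encoder whose message is in $\mathcal L$ learns which member it is.

*Third phase.* Put $S=a/q+2\eta n$. By (3), $\ell_m+\ell_{m'}\le2S$ for distinct messages. Let $P=\lceil\gamma n\rceil$, with $\gamma$ to be chosen.

Suppose the highest level in $\mathcal L$ is $S+b$ with $b>0$. The other levels are then at most $S-b$. Verify the singleton containing the leader $\lceil b/P\rceil$ times, with parameter $P$. By Lemma 2 the other levels stay below $S+3P$ meanwhile. When these verifications have ended, all levels in $\mathcal L$ are at most $S+P$. If $b\le0$, this holds from the start.

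Then verify $\mathcal L$, starting again whenever the procedure ends. With $r=\lceil\log_2(2K+1)\rceil$, at every time all but one member of $\mathcal L$ have level at most $S+(2r+4)P$.

Choose $\gamma$ and $\xi$ with $(2r+4)\gamma+\xi<\eta$, and apply Lemma 1 to this phase. For large $n$, all but one member of $\mathcal L$ finish with true level at most $(\nu+3\eta)n<n-2t$. The third phase costs $O(1)$ feedback symbols. ∎

### C. Encoding Scheme with Several Names

**Theorem 6.** There are $c,c'>0$, depending only on $q$, with the following property. Let $2/5\le\tau<1/2$ and $\omega=1-2\tau$. For all large $n$ and all $M\le q^{c\omega n}$, some code corrects $\lfloor\tau n\rfloor$ errors at cost at most $c'\log_{q+1}(1/\omega)\lceil\log_qM\rceil+O_\tau(1)$.

*Proof.* Take $K$ and $R_0$ from Lemma 3 with $\eta=0.01$. Choose an integer $N\ge50$ with $N\ge2r+4$, where $r=\lceil\log_2((4N+1)K)\rceil$.

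The scheme is divided into *epochs*, each with an integer scale $L\ge100$. We first describe one epoch. All levels are measured relative to a number that bounds them from above at its start.

*Opening block.* The encoder uses a $q$-ary codebook of length $NL$. The decoder names the $K$ messages with the most agreements, and these form $G$. Levels in $G$ are at most $NL$. By Lemma 3(2), the other levels are at most $(2/q+2\eta-1)NL\le-0.3NL$.

*Later blocks.* For $L$ uses, the members of $G$ send $0$, and the others use a codebook over $\{1,\dots,q-1\}$. Let $\zeta$ be the number of zeros received. Levels in $G$ change by $2\zeta-L$, and all other levels change by at most $L-2\zeta$. Apart from the $K$ non-members with the most agreements, non-members change by at most $-\zeta+2\eta L$. The decoder now takes one of two actions.

- *If $\zeta\ge0.6L$, it names nobody.* It verifies $G$ with $P=2\zeta-L$. If this ends, no level is higher than before the block.
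- *If $\zeta<0.6L$, the block is productive.* The decoder verifies $G$ with $P=\zeta+\lceil\eta L\rceil$. If this ends, levels in $G$ have fallen by at least $0.4L$ since the start of the block. The $K$ exceptional messages have risen by at most $2L$, and the rest by at most $0.04L$. The decoder names the exceptional messages and adds them to $G$.

In both cases $\eta L\le P\le L$. The epoch ends after $4N$ productive blocks, so $|G|\le(4N+1)K$.

By induction, after $j$ productive blocks the levels outside $G$ are at most
$$b_j=-0.3NL+0.04jL,$$
and the levels in $G$ are at most $\max\{NL-0.4jL,\ b_j+2L\}$. This has two consequences.

(i) At the end of the epoch, all levels are at most $-0.14NL+2L\le-0.1NL$.

(ii) At every time in the epoch, all but one of the levels are at most $NL+L+(2r+3)L\le2NL$.

The first epoch has scale $L_0=\lfloor\omega n/(4N)\rfloor$. An epoch of scale $L$ is followed by one of scale $\lfloor1.05L\rfloor\ge1.04L$. By (i) and induction, an epoch of scale $L$ starts with all absolute levels at most $2NL_0-2NL$. By (ii), at every time all but one of the absolute levels are at most $2NL_0\le\omega n/2$.

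Every stage lasts at least $\eta L_0$ uses, so Lemma 1 applies with $\xi=\omega/4$. All but one message then finish with true level at most $3\omega n/4<n-2t$.

The codebooks exist if $M\le q^{R_0L_0}$. A completed epoch lasts at least $NL$ uses, so at most $2+\log_{1.04}(5/\omega)$ epochs begin. Each names at most $(4N+1)K$ messages, and the remaining feedback is $O_\tau(1)$ symbols. Since $\omega\le1/5$, the cost has the stated form. ∎

## V. Converse

We say that the output *follows* $m$ when it equals the input that $m$ would send.

**Lemma 4.** Suppose that after $i$ uses two messages have $e_m,e_{m'}\le t$ and $e_m+e_{m'}+n-i\le2t$. Then the code does not correct $t$ errors.

*Proof.* Follow $m$ for $t-e_{m'}$ uses, or until the end, and follow $m'$ afterwards. Neither count exceeds $t$. ∎

**Lemma 5.** If a code corrects $t\le n/2$ errors and has at most $q^\Lambda$ transcripts, then
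$$M\le q^{n-2t}\qquad\text{and}\qquad M\le q^\Lambda A_q(n-t,t+1).$$

*Proof.* If $M>q^{n-2t}$, two messages have the same error-free output over the first $n-2t$ uses, and Lemma 4 applies.

For the second bound, group the messages by the transcript of their error-free run over the first $n-t$ uses. Suppose two messages $m,m'$ in one group have words at distance at most $t$. Let the output follow $m$. The transcript is the common one, so $m'$ sends the same word as in its own error-free run. Thus $e_m=0$ and $e_{m'}\le t$, and Lemma 4 applies. Each group is therefore a code of distance at least $t+1$. ∎

By continuity of $R_q$, Lemma 5 gives
$$C(\tau,\Gamma)\le\Gamma+(1-\tau)R_q\Big(\frac\tau{1-\tau}\Big).\tag{4}$$

The adversary can also change the message it follows, so that the decoder has to pay for a name several times.

**Theorem 7.** For $J\ge1$, let $D_J=q(q+1)^{J-1}$ and $\tau_J=(D_J-1)/(2D_J-1)$. If $\tau_J<\tau<1/2$, then $C(\tau,\Gamma)\le\Gamma/J$.

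*Proof.* Let $v=\lfloor n/(2D_J-1)\rfloor$. Take consecutive intervals of lengths $a_j=D_jv$, for $j=1,\dots,J$. The first $j$ of them have total length $T_j=((q+1)^j-1)v\le n$. Direct calculation gives
$$T_{j-1}+\theta a_j=(D_j-1)v,\qquad T_{j-1}-a_j/q=-v.\tag{5}$$
Fix $\gamma>0$ such that $t\ge(D_J-1)v+\gamma n$ for large $n$, and fix an integer $K>1+1/\gamma$.

For each tuple of messages $(m_1,\dots,m_J)$, consider the output that follows $m_j$ during interval $j$. Suppose that for some $j$ and some $m_1,\dots,m_{j-1}$, there are $K$ choices of $m_j$ that give the same transcript up to time $T_j$. Under this transcript, these choices send $K$ fixed words in interval $j$. By Plotkin's averaging argument, two of them, $m$ and $m'$, are at distance at most $\theta a_jK/(K-1)\le\theta a_j+\gamma n$.

Take $m_j=m$. At time $T_j$ we have $e_m\le T_{j-1}$ and $e_{m'}\le T_{j-1}+\theta a_j+\gamma n$. By (5), both are at most $t$. Also
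$$\begin{aligned}e_m+e_{m'}+n-T_j&\overset{(a)}{\le}n-v+\gamma n\\&\overset{(b)}{\le}2(D_J-1)v+2D_J+\gamma n\ \le\ 2t\end{aligned}$$
for large $n$, where

- (a) follows from $T_j=T_{j-1}+a_j$ and (5);
- (b) follows from the definition of $v$.

This contradicts Lemma 4.

Hence a transcript leaves fewer than $K$ choices for $m_1$, then fewer than $K$ for $m_2$, and so on. It follows that $M^J\le q^\Lambda K^J$. Take logarithms and let $n\to\infty$. ∎

## VI. Capacity for Nonbinary Alphabets

*Proof of Theorem 1.* Achievability is Theorem 5 with $W=q-1$. If $\tau\ge\tau_1$, then $\tau/(1-\tau)\ge\theta$, and (4) gives $C(\tau,\Gamma)\le\Gamma$. ∎

*Proof of Theorem 2.* By Theorem 5 with $W=W_1$, every rate below $\min\{\Gamma,R_1\}$ is achievable. Together with Theorem 1, this proves part 1 with $\Gamma_0=R_1$.

Since $\tau_1\ge2/5$, the lower bound in part 2 follows from Theorem 6. Lemma 5 gives $C(\tau,\Gamma)\le\omega$.

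Let $J\ge1$ be the least integer with $\tau\le\tau_{J+1}$. Then $C(\tau,\Gamma)\le\Gamma/J$, by Theorem 1 if $J=1$ and by Theorem 7 otherwise. Finally,
$$1/\omega\le2D_{J+1}-1<(q+1)^{3J},$$
so $J\ge\frac13\log_{q+1}(1/\omega)$. ∎

## VII. The Binary Alphabet

### A. Feedback Rate

*Proof of Theorem 3.* We use the linear programming bound [16],
$$R_2(\delta)\le H\big(\tfrac12-\sqrt{\delta(1-\delta)}\big),\qquad 0<\delta<\tfrac12.$$
Define $B(\tau)=(1-\tau)H\big(\frac12-\sqrt{\delta(1-\delta)}\big)$ with $\delta=\tau/(1-\tau)$. By (4), $C(\tau,\Gamma)\le\Gamma+B(\tau)$. The argument of $H$ is $O(x^2)$ for $x=1-3\tau$, which proves the second assertion.

For each message, exactly $\binom je$ outputs of length $j$ give $e$ errors. Some output therefore leaves at least $M\binom je2^{-j}$ messages with $e$ errors. These messages form a code of length $n-j$ that corrects $t-e$ errors and has at most $2^\Lambda$ transcripts.

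Apply Lemma 5 to this code, with $j=\lfloor\alpha n\rfloor$ and $e=\lfloor\beta j\rfloor$. For $\tau=\alpha\beta+(1-\alpha)\tau'$, with $0\le\alpha<1$ and $\beta<\tau'<1/3$, we obtain
$$C(\tau,\Gamma)\le\Gamma+\alpha(1-H(\beta))+(1-\alpha)B(\tau').\tag{6}$$

For $0.16<\tau\le1/4$, take $\beta=0.16$ and $\tau'=1/4$. We have $B(1/4)<0.141$. The tangent to $C$ at $0.16$ takes at $1/4$ the value
$$1+\tfrac34\log_20.84+\tfrac14\log_20.16>0.150.$$
Thus the chord in (6) lies strictly below this tangent at $\tau$, and hence strictly below $C(\tau)$.

For $1/4<\tau<1/3$, take $\beta=\tau_c$. Choose $\tau'>\tau$ so close to $1/3$ that $B(\tau')<C(\tau')$, which is possible by the second assertion. Since $C$ is linear on $[\tau_c,1/3]$, the chord again lies strictly below $C(\tau)$. ∎

**Note 1.** For $\tau\le0.16$ we have only a conditional statement. Suppose sublinear feedback achieves $1-H(\tau)$. Then (4) gives, for $\delta=\tau/(1-\tau)$,
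$$R_2(\delta)\ge\frac{1-H(\tau)}{1-\tau}>1-H(\delta).$$
Binary codes would then beat the Gilbert–Varshamov bound asymptotically. Read in the model of Section II, the statement in [8] for small $\tau$ has this consequence. We do not use that statement.

### B. Feedback Rounds

*Proof of Theorem 4.* In each report the decoder sends all outputs of the stage, so both terminals know every $e_m$. Put
$$\delta=\min\{\tau,\tau_c\},\qquad \lambda=\frac\delta{1-\delta}=e^{-s},\qquad \rho=\frac{1+\lambda}2=e^{-s\sigma}.$$
The inequality $8\delta(1-\delta)^2\le1$ gives $\lambda\le\rho^3$, that is, $\sigma\le1/3$. By (1),
$$C(\tau)\ln2=s(\sigma-\tau).\tag{7}$$

The *score* of $m$ after $i$ uses is $u_m=\sigma i-e_m$. Its increase over any interval is at most one third of the increase of the level. We maintain a set $G$, initially empty, and put
$$z=\frac1s\ln\sum_{m\notin G}e^{su_m},$$
with $z=-\infty$ if the sum is empty.

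Suppose that for $L$ uses the members of $G$ send zeros. If the output $y$ has weight $|y|$, their scores change by $\Delta(y)=\sigma L-|y|$. The next lemma says that the other messages can be made to lose in proportion to this gain.

**Lemma 6.** Let $\mu\in[0,2]$ and $K\ge1$. The messages outside $G$ can be given words of length $L$ with the following property. For every $y$, after the $K$ of them with the highest new scores are moved into $G$, the new value of $z$ satisfies
$$z'\le z-\mu\Delta(y)+\frac{L}{sK}.$$

*Proof.* See Appendix B. ∎

Fix a small $\xi>0$, and let $w=\xi n$, $L=\lceil\xi^2n\rceil$ and $K=\lceil1/\xi\rceil$. The scheme is a sequence of steps. Between steps we maintain numbers $c$ and $x\in[0,w+L]$ such that
$$u_m\le c+x\quad(m\in G),\qquad z+x^2/w\le c.\tag{8}$$
Initially $x=0$ and $c=(\ln M)/s$. Each step increases $c$ by $2L^2/w+L/(sK)$.

*If $x<w$,* use Lemma 6 with $\mu=2x/w$, and set $x'=\max\{x+\Delta,L\}$. Old members of $G$ have score at most $c+x+\Delta$. New members have score at most $z+L\le c+L$. Since $|\Delta|\le L$,
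$$\frac{x'^2}{w}\le\frac{x^2}{w}+\mu\Delta+\frac{2L^2}{w}.$$
The terms $\mu\Delta$ cancel, and (8) is preserved.

*If $x\ge w$,* then $G$ is nonempty, and we verify it with parameter $L$. If the verification ends, scores in $G$ have fallen by at least $L/3$, and $z$ has risen by at most $2L/3$. Set $x'=x-L/3$. Then
$$\frac{x'^2}{w}\le\frac{x^2}{w}-\frac{2L}3+\frac{L^2}{9w},$$
and (8) is again preserved.

At most $n/L$ steps are completed. Hence $c\le(\ln M)/s+O_\tau(\xi)n$ and $|G|\le Kn/L$, so $r=O(\log(1/\xi))$ in Lemma 2. During an unfinished step, all but one of the scores rise by at most $(r+1)L$. At every time, therefore, all but one of the scores are at most
$$c+w+(r+2)L\le(\ln M)/s+O_\tau(\xi)n.$$

Apply Lemma 1 with $\gamma=\xi^2$. There are at most $\xi^{-3}$ rounds, and at least $(1-\xi)n$ uses are retained. All but one message finish with
$$e_m\ge\sigma n-(\ln M)/s-O_\tau(\xi)n.$$
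By (7), this exceeds $\tau n$ for $M=\lceil2^{n(C(\tau)-\epsilon)}\rceil$ when $\xi$ is a small enough multiple of $\epsilon$. ∎

## VIII. Numerical Example

The table compares the error fractions at which the behavior changes. With unrestricted feedback the threshold is $1/2$ in every row.

| $q$ | Threshold without feedback | Threshold $\tau_1$ with sublinear feedback | $C=\Gamma$ for small $\Gamma$, from $\tau_1$ to $\tau^\dagger$ | $C\le\Gamma/2$ above $\tau_2$ |
|---|---|---|---|---|
| 3 | $1/3$ | $2/5$ | $20/49$ | $11/23$ |
| 4 | $3/8$ | $3/7$ | $4/9$ | $19/39$ |
| 8 | $7/16$ | $7/15$ | $35/72$ | $71/143$ |

For $q=2$ and $\tau=1/4$, we have $C(\tau)>0.173$ and $C(\tau,\Gamma)<0.141+\Gamma$. Achieving capacity therefore requires more than $0.03$ feedback bits per channel use.

## IX. Conclusion

We treated the feedback of a zero-error code as a costly action of the decoder. For $q\ge3$ we found the exact threshold for sublinear feedback. Above it, we found the capacity exactly on a range of parameters and within a constant factor throughout. For binary codes with $0.16<\tau<1/3$, capacity needs linearly many feedback bits, while a bounded number of rounds comes arbitrarily close to it.

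We have not determined $C(\tau,\Gamma)$ exactly for all parameters. At $\Gamma=0$ that question contains the classical problem of finding $R_q$. The case $\tau\le0.16$ of Theorem 3 and the best dependence on $\epsilon$ in Theorem 4 also remain open.

## Appendix A: Proof of Lemma 2

Let $\chi_A(m)=1$ if $m\in A$, and $\chi_A(m)=1-\kappa$ otherwise.

*Polls.* A poll fixes a partition of the messages into at most $q$ cells. The encoder repeatedly sends the label of its cell. An output that labels no message lowers all levels and is ignored.

The decoder keeps a pile of identical outputs. A new output joins the pile if the pile is empty or consists of that symbol. Otherwise it is discarded together with one output from the pile. The poll ends when the pile has size $P$, and the decoder reports the corresponding cell $A$.

Every message has an error in each discarded pair, so such a pair changes its level by at most $2-\kappa\le0$. A completed poll therefore changes $\ell_m$ by at most $P\chi_A(m)$. An unfinished poll changes it by at most $P$.

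*The procedure.* Both terminals keep a stack of nested sets, initially containing only $G$. The procedure ends when the stack is empty. Let $A$ be the top set. If $|A|\ge2$, split it in a fixed way into $A'$ and $A''$, each of size at most $\lceil|A|/2\rceil$. If $|A|=1$, put $A'=A''=A$.

- For $q\ge3$, poll the partition $(A',A'',A^c)$, or $(A,A^c)$ if $|A|=1$. If the outcome is $A^c$, remove $A$. Otherwise push the outcome.
- For $q=2$, sets are pushed unmarked. If $A$ is unmarked, poll $A'$ against its complement. Push $A'$ if it wins, and mark $A$ otherwise. If $A$ is marked, poll $A''$ against its complement. Push $A''$ if it wins, and remove $A$ otherwise.

Put $\psi_A=\chi_A$ for an unmarked set, and $\psi_A=\chi_A+\chi_{(A')^c}$ for a marked one. Let $\partial_m$ be the change in $\ell_m$ since the start. Between polls we claim that
$$\partial_m+P\chi_G(m)\le P\sum_{A\text{ in the stack}}\psi_A(m).\tag{9}$$
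This holds initially, and it is preserved by pushing and by marking. It is preserved by removal because
$$\chi_A+\chi_{A^c}=0\quad(q\ge3),\qquad \chi_A+\chi_{(A')^c}+\chi_{(A'')^c}\le0\quad(q=2).$$
With an empty stack, (9) is part 1.

At most $r$ sets in the stack are not singletons, and each of them has $\psi_A\le2$. All singletons in the stack equal one set $\{m^*\}\subseteq G$, and they have $\psi_A(m)<0$ for $m\ne m^*$. Finally, $-\chi_G\le2$, and an unfinished poll adds at most $P$. This proves part 2. ∎

## Appendix B: Proofs of Lemmas 3 and 6

*Proof of Lemma 3.* Draw all symbols independently and uniformly from $\mathcal B$, and choose $R_0$ so that $M\le e^{\eta^2L/3}$. By Hoeffding's inequality, a given pair violates property 1, or a given triple violates property 3, with probability at most $e^{-2\eta^2L}$. The same bound holds for the probability that a given word exceeds the threshold in property 2 for a given $y$. The total failure probability is at most
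$$2M^3e^{-2\eta^2L}+q^L\big(Me^{-2\eta^2L}\big)^{K+1}.$$
This tends to zero if $K\ge(\ln q)/\eta^2$. ∎

*Proof of Lemma 6.* We may assume that some message lies outside $G$. Since $\lambda\le\rho^3\le\rho^{1+\mu}\le1$, there is $\alpha\in[0,1]$ with $\alpha+(1-\alpha)\lambda=\rho^{1+\mu}$. Draw all symbols independently, each equal to $0$ with probability $\alpha$.

In one use, the expected factor multiplying $e^{su_m}$ is $\rho^\mu$ if the output is $0$, and $2-\rho^\mu$ if it is $1$. The numbers $1/\rho$ and $\lambda/\rho$ have mean $1$, so convexity of $v\mapsto v^{-\mu}$ gives
$$2-\rho^\mu\le(\rho/\lambda)^\mu.$$
Over the block, the expected factor is therefore at most $\rho^{\mu L}\lambda^{-\mu|y|}=e^{-s\mu\Delta(y)}$.

Fix $y$, let $u_m'$ be the new scores, and put $V_m=e^{s(u'_m-z+\mu\Delta(y))}$ for $m\notin G$. These variables are independent, and $\sum_m\mathsf EV_m\le1$. Let $U(y)$ be their sum without the $K$ largest terms. Omitting any $K$ or fewer terms leaves a sum of at least $U(y)$. Hence
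$$U(y)^{K+1}\le\sum_{m_0,\dots,m_K\text{ distinct}}V_{m_0}\cdots V_{m_K},$$
and the right side has expectation at most $1$.

Summing over $y$, we find a codebook with $\sum_yU(y)^{K+1}\le2^L$. For this codebook and every $y$,
$$z'=z-\mu\Delta(y)+\frac{\ln U(y)}s\le z-\mu\Delta(y)+\frac L{sK}.\qquad∎$$
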